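\documentclass[aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Exponential decay of dynamical correlations in the transverse-field Sherrington-Kirkpatrick model at infinite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the local spin-correlation function of the Sherrington-Kirkpatrick model in a transverse field decays exponentially in real time at infinite temperature. The result holds in the thermodynamic limit for every nonzero field. It excludes the $t^{-2}$ law proposed by Takahashi and Takeda, as well as any other power law, and shows that the spectral function is analytic. The proof uses no small parameter and derives the relaxation from the exponential growth of a ladder sum. It also covers the random XY and Heisenberg models.
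\end{abstract}
\maketitle

\section{Introduction}

The Sherrington-Kirkpatrick (SK) model \cite{SK} in a transverse field is a standard setting for studying disorder together with quantum fluctuations. Its phase diagram and low-temperature excitations have been analyzed by the replica method and by simulations.\cite{MH,Young,KZL,TSS} Glass order at weak field and low temperature, and its absence at strong field, have been proved.\cite{LMRW,MW} Much less has been established about relaxation in real time.

We treat the model as a member of the family
\begin{equation}
 \hat H=-\sum_{i<j}\sum_{\mu=x,y,z}J^\mu_{ij}\sigma^\mu_i\sigma^\mu_j
 -\Gamma\sum_{i=1}^N\sigma^x_i ,\label{H}
\end{equation}
where $\Gamma\ge0$ and the $J^\mu_{ij}$ are independent centered Gaussian variables of variance $J_\mu^2/N$. The transverse SK model has $J_z=J$ and $J_x=J_y=0$. For $\Gamma=0$ we also allow $J^\mu_{ij}=J_\mu x_{ij}/\sqrt N$ with a single standard Gaussian $x_{ij}$ on each bond, which includes the random Heisenberg model.\cite{BM} With square brackets for the disorder average, the local correlations at temperature $T=\infty$ form the $3\times3$ matrix
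\begin{equation}
 G^{N}_{\nu\mu}(t)=\left[2^{-N}\Tr e^{i\hat Ht}\sigma^\mu_1e^{-i\hat Ht}\sigma^\nu_1\right].
\end{equation}
We write $G=\lim_{N\to\infty}G^N$ and $\chi=G_{zz}$.

Takahashi and Takeda \cite{TT} studied the real-time correlation of the SK model at large $\Gamma$. They obtained a $t^{-3/2}$ decay at $T=0$. At $T=\infty$ they proposed
\begin{equation}
 \chi(t)=\frac{\cos 2\Gamma t}{1+\bar J^2t^2},\qquad \bar J=0.76J, \label{TTlaw}
\end{equation}
on the basis of a fit to the spectrum of ten spins and an assumed distribution of line widths.

A separate line of work describes hot spin systems with large coordination number by one spin in a self-consistent Gaussian field.\cite{BH,Zobov,DMFT} Zobov analyzed the high-frequency tail of this theory,\cite{Zobov} and numerical solutions show no diffusive tail at long times.\cite{DMFT,GEU} Fine argued that chaos should produce exponential relaxation on spin lattices,\cite{Fine} and chaos in the transverse SK model has been studied through echo dynamics.\cite{PPS} To our knowledge, no rate of decay has been proved for the self-consistent problem. The theorems of Refs.~\onlinecite{JP} and \onlinecite{DK} on a spin in a bath assume weak coupling and a bath with given regularity. Here the coupling is of order one, and the correlation of the bath is the unknown function itself.

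We prove the following statement. {\it Let $J_z>0$, and let at least one of $\Gamma$ and $J_x$ be positive. Then $G^N$ converges locally uniformly in $t$, and there are $C<\infty$ and $\kappa>0$ such that}
\begin{equation}
 \|G(t)\|\le Ce^{-\kappa|t|}\qquad\mbox{\it for all real }t. \label{main}
\end{equation}
Up to a relabeling of the axes, the hypothesis excludes only those Hamiltonians (\ref{H}) that contain a single spin component. In those cases that component is conserved and Eq.~(\ref{main}) fails.

Section~\ref{field} derives the self-consistent equation and shows that the effective field can fluctuate in a way that is localized in time. Section~\ref{asym} deduces Eq.~(\ref{main}) from this fact and compares it with Eq.~(\ref{TTlaw}). Section~\ref{conc} contains the conclusions. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{Effective field at infinite temperature}
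\label{field}

\subsection{Real-time formalism}

For a vector $b$, let $b^\times$ be the matrix of the map $v\mapsto b\times v$. A spin in a field $b(t)$ is described by the rotation $R(t)$ with
\begin{equation}
 \dot R=R\,b(t)^\times,\qquad R(0)=1,\qquad b=(2\Gamma+h_x,\,h_y,\,h_z). \label{eom}
\end{equation}
We take the $h_\mu$ to be centered stationary Gaussian processes and denote their average by angular brackets. We first show that $G$ exists and satisfies
\begin{equation}
 G(t)=\av{R(t)},\qquad
 \av{h_\mu(t)h_\nu(t')}=4J_\mu^2\delta_{\mu\nu}G_{\mu\mu}(t-t'). \label{sc}
\end{equation}
Equations of this form, and their expansion in trees of double bonds, are known.\cite{Zobov,DMFT} We include the argument for completeness.

The $p$th derivative of $G^N$ at $t=0$ is a sum over sequences of $p$ terms of $\hat H$, applied to $\sigma_1^\mu$ as nested commutators. Each commutator maps a product of Pauli matrices to zero or to a multiple of another such product, which is never the identity. It vanishes unless the term touches a site already visited. The bonds used therefore form a connected graph containing site 1, and the disorder average requires each of them to occur at least twice. If bond terms occur $q$ times and $v$ further sites are visited, then $v\le q/2$ and the sum over site labels is $O(N^{v-q/2})$. The derivative thus has a limit, to which only trees with every bond used exactly twice contribute.

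Up to labeling there are at most $7(p+1)$ choices at each step, so the limit is bounded by $(Cp)^p$. For $z\in\mathbb C^3$, the function $z^\dagger G^N(t)z$ is the Fourier transform of a positive measure. The bound makes the limiting moment problem determinate, and the method of moments gives locally uniform convergence to a function $G$ that is analytic near $t=0$.

Now consider a bond from site 1 to a site $j$ in one of the trees. Before its first use, the branch starting at $j$ carries the identity. After its second use the same must be true, since commutators within the branch cannot remove a nontrivial operator. The first use therefore creates some $\sigma_j^\mu$ and the second removes some $\sigma_j^\nu$. On spin 1 they act as $2J^\mu_{1j}e_\mu^\times$ and $2J^\nu_{1j}e_\nu^\times$, where $e_\mu$ are the coordinate vectors. In between, the branch evolves by itself, and its steps commute with all steps outside it.

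In the Dyson series in the bonds at site 1, a bond used at times $s<s'$ thus gives the factor $4N[J^\mu_{1j}J^\nu_{1j}]G_{\nu\mu}(s'-s)$. This vanishes for $\mu\ne\nu$, either by independence or, for $\Gamma=0$, by the symmetry under global rotations by $\pi$. The sum over all pairings of the times is the Wick expansion of $\av{R(t)}$, after the substitution $s\to t-s$. This expansion converges for small complex $t$, so $G$ and $\av R$ have the same Taylor series. Since $\av{R(s)^{\rm T}R(t)}=\av{R(t-s)}$, the function $\av R$ is also positive definite. Determinacy then gives Eq.~(\ref{sc}) for all $t$.

From now on we use only Eq.~(\ref{sc}). We choose the unit of time so that $2J_z=1$, and write $h=h_z$, $b_\perp=(b_x,b_y,0)$ and $n(t)=R(t)e_z$. Then
\begin{equation}
 \av{n(t)\cdot n(t')}=\av{h(t)h(t')}=\chi(t-t'), \label{same}
\end{equation}
and the equation of motion gives
\begin{equation}
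 |\dot n|=|b_\perp|,\qquad
 \frac{\delta n(t)}{\delta h(s)}=n(s)\times n(t)\quad(0<s<t). \label{resp}
\end{equation}
Since $\Gamma>0$ or $J_x>0$, we can fix $t_0\in(0,1]$ such that the Gaussian variable $\int_0^{t_0}b_x\,dt$ is almost surely nonzero.

For kernels, $D\preceq D'$ means that $D'-D$ is positive semidefinite. The Cameron-Martin space $\cH$ of $h$ consists of the real functions $k$ for which
\begin{equation}
 \Big|\sum_i c_ik(t_i)\Big|^2\le M^2\sum_{i,j}c_ic_j\chi(t_i-t_j) \label{CMdef}
\end{equation}
holds with some $M$ for all finite real sums. The least $M$ is the norm $\|k\|_\cH$. The space is invariant under translation and reflection of time, and its elements are bounded and continuous. If $\chi(t)=\int e^{i\omega t}d\rho(\omega)$, they have the form $k(t)=\int e^{i\omega t}\psi(\omega)d\rho(\omega)$ with $\|k\|_\cH^2=\int|\psi|^2d\rho$. The Cameron-Martin formula \cite{Bog} and the Schwarz inequality give, for any functional $F$,
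\begin{equation}
 \av{|F(h+k)|}\le e^{\|k\|_\cH^2/2}\av{|F(h)|^2}^{1/2}. \label{CM}
\end{equation}
Our goal in this section is to find a nonzero element of $\cH$ that decays exponentially in both directions of time.

We shall twice use the following uniqueness property.

(U) {\it Let $\varphi\ne0$ satisfy $\int|\varphi|e^{\delta|t|}dt<\infty$ for some $\delta>0$. If $\psi$ is bounded and continuous, tends to zero as $t\to-\infty$, and has convolution $\varphi*\psi=0$, then $\psi=0$.}

Indeed, the distribution $\hat\psi$ is supported on the real zeros of the analytic function $\hat\varphi$, which are isolated. If $\hat\phi$ is smooth with compact support, $\phi*\psi$ is therefore a finite sum of polynomials times functions $e^{i\omega t}$ with real $\omega$. It tends to zero at $-\infty$, so it vanishes. As $\phi$ is arbitrary, $\psi=0$.

\subsection{Ladder sum in linear order}
\label{ladder}

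Put $w(s,t)=n(s)\times n(t)$ for $s\le t$, and $w=0$ otherwise. To lowest order, a small random change of $h$ with covariance $D$ produces a change of $n$ with covariance
\begin{equation}
 (\cL D)(t,t')=\int_0^tds\int_0^{t'}ds'\av{w(s,t)\cdot w(s',t')}D(s,s'). \label{L}
\end{equation}
The map $\cL$ preserves the order $\preceq$. Its $j$th power has the same form, with $w$ replaced by
\begin{equation}
 w_j(s,t)=\int ds_1\cdots ds_{j-1}\,
 w^{(1)}(s,s_1)\otimes\cdots\otimes w^{(j)}(s_{j-1},t),
\end{equation}
where the $w^{(i)}$ are independent copies of $w$. By stationarity we can define
\begin{equation}
 \lambda_j(t-s)=\av{|w_j(s,t)|^2}^{1/2},\qquad
 \lambda=\Big(\sum_{j\ge1}\lambda_j^2\Big)^{1/2},\qquad
 \gamma=\limsup_{t\to\infty}\frac{\ln\lambda(t)}{t}.
\end{equation}
Since $\lambda_j(t)\le t^{j-1}/(j-1)!$, the function $\lambda$ is continuous and $\gamma\le1$. The quantity $\lambda^2$ is a ladder sum of the kind used for out-of-time-order correlations.\cite{MS,AFI} We now prove that $\gamma>0$.

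For $0<r\le1$, let $V(s,t)=e^{-r(t-s)}w(s,t)$ and
\begin{equation}
 K(\tau,\tau')=\int_{-\infty}^{\infty}ds\av{V(s+\tau',\tau)\cdot V(s,0)}. \label{K}
\end{equation}
The bound $|K(\tau,\tau')|\le e^{-r|\tau-\tau'|}/(2r)$ shows that $K$ is a bounded operator on $L^2(\mathbb R)$.

This operator is symmetric. The field $(b_x(-t),-b_y(-t),b_z(-t))$ has the same law as $b$. Its rotation is $\Pi R(-t)\Pi$ with $\Pi={\rm diag}(-1,1,-1)$, so it turns $V(s,t)$ into $-\Pi V(-t,-s)$. The integrand of Eq.~(\ref{K}) therefore equals $\av{V(0,-s)\cdot V(-\tau,-s-\tau')}$. Shifting all times by $s+\tau'$ and using $s+\tau'-\tau$ as the integration variable gives $K(\tau,\tau')=K(\tau',\tau)$.

Next we bound $K$ from below near the origin. Almost surely $n$ is not constant on $[0,1]$, and hence
\begin{equation}
 c_0=\av{\min_{|e|=1}\int_0^1|n(s)\times e|^2ds}>0 .
\end{equation}
Applying this to each unit interval, with $e=n(0)$, we find
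\begin{equation}
 K(0,0)=\int_{-\infty}^0e^{2rs}\av{|n(s)\times n(0)|^2}ds
 \ge\frac{c_0}{e^{2r}-1}\ge\frac{c_0}{7r}.
\end{equation}
The function $V$ is continuous across $s=t$. By Eq.~(\ref{resp}), the mean modulus of each of its partial derivatives is at most $C_1=1+\av{|b_\perp(0)|}$. Since $\int|V(s,0)|ds\le1/r$, it follows that
\begin{equation}
 |K(\tau,\tau')-K(0,0)|\le C_1(|\tau|+|\tau'|)/r .
\end{equation}
Let $\varphi$ be the indicator function of $[0,\delta]$ with $\delta=c_0/(28C_1)$. Then $(\varphi,K\varphi)\ge c_0\delta^2/(14r)$. We fix $r$ so small that this is at least $2\delta=2(\varphi,\varphi)$. The spectral theorem and Jensen's inequality give $(\varphi,K^{2j}\varphi)\ge4^j\delta$.

On the other hand, iteration of Eq.~(\ref{K}) gives
\begin{equation}
 (K^j\varphi)(\tau)=\int ds\,ds'\,e^{-r(\tau-s)+rs'}
 \av{w_j(s,\tau)\cdot w_j(s',0)}\varphi(s-s').
\end{equation}
Its modulus is at most $(\int_0^\infty e^{-rt}\lambda(t)dt)^2$ for every $j$. This integral must therefore diverge, and we conclude that
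\begin{equation}
 \gamma\ge r>0 . \label{gamma}
\end{equation}

\subsection{Higher-order contributions}

We now follow a small perturbation until it reaches a finite size, and obtain an element of $\cH$ that decays in the past. The control of the nonlinear terms follows a standard scheme for passing from linear to nonlinear instability.\cite{GS}

Fix $\eta>0$. We define continuous kernels $0\preceq D_j\preceq\chi$ on $[0,\infty)^2$, starting from $D_0=0$. Given $D_j$, write $h=h_0+\Delta$, where $h_0$ and $\Delta$ are independent Gaussian processes with covariances $\chi-D_j$ and $D_j$. Let $\xi$ be a further independent centered Gaussian variable of variance $\eta$, and put $\tilde n(t)=\exp(\xi e_z^\times)n(t)$. Let $\bar n$ be the average of $\tilde n$ over $\xi$ and $\Delta$ only. We set
\begin{equation}
 D_{j+1}(t,t')=\av{(\tilde n-\bar n)(t)\cdot(\tilde n-\bar n)(t')}
 =\chi(t-t')-\av{\bar n(t)\cdot\bar n(t')}. \label{Dj}
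\end{equation}
The second form uses the self-consistency (\ref{same}). Together the two forms show that $0\preceq D_{j+1}\preceq\chi$.

A smooth function $F$ of independent standard Gaussian variables satisfies \cite{HK}
\begin{equation}
 0\le\av{|\nabla F|^2}-{\rm Var}\,F\le\tfrac12\av{\|\nabla^2F\|_{\rm HS}^2}. \label{var}
\end{equation}
On Hermite polynomials of degree $d\ge1$ this is just $0\le d-1\le d(d-1)/2$. We apply it, in the variables $\xi$ and $\Delta$, to the components of finite sums $\sum_ic_i\tilde n(t_i)$, and then average over the other fields. Let
\begin{equation}
 \Lambda_j(t,t')=\sum_{i=1}^j\av{w_i(0,t)\cdot w_i(0,t')},
 \qquad\mbox{so that}\quad\Lambda_{j+1}=\Lambda_1+\cL\Lambda_j .
\end{equation}
By Eq.~(\ref{resp}), the gradient term is the kernel $\eta\Lambda_1+\cL D_j$. Every second derivative of $\tilde n(t)$ with respect to $\xi$ and $h(s)$ is a product of rotations and two factors $e_z^\times$ acting on $e_z$, so its length is at most one. Thus $E_j=\eta\Lambda_1+\cL D_j-D_{j+1}$ obeys
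\begin{equation}
 E_j\succeq0,\qquad
 E_j(t,t)^{1/2}\le\Big(\sqrt\eta+\int_0^tD_j(s,s)^{1/2}ds\Big)^2 .
\end{equation}

Solving the recursion gives $\eta\Lambda_j-D_j=\sum_{i=0}^{j-1}\cL^iE_{j-1-i}\succeq0$. In particular,
\begin{equation}
 D_j(t,t)\le\eta\lambda(t)^2,\qquad
 E_j(t,t)^{1/2}\le y(t):=\eta\Big(1+\int_0^t\lambda(s)ds\Big)^2 . \label{upper}
\end{equation}
For $i\ge1$ the Schwarz inequality bounds $(\cL^iE_{j})(t,t)^{1/2}$ by $\int_0^t\lambda_i(t-s)y(s)ds$. Summing the squares with Minkowski's inequality, we obtain
\begin{equation}
 D_j(t,t)\ge\eta\Lambda_j(t,t)-y(t)^2-\Big(\int_0^t\lambda(t-s)y(s)ds\Big)^2 . \label{lower}
\end{equation}

Put $\alpha=3\gamma/4$. By Eq.~(\ref{gamma}), $\lambda(t)e^{-\alpha t}$ is unbounded. Taking its maxima over growing intervals, we find arbitrarily large times $t_*$ such that
\begin{equation}
 \lambda(t_*)\ge e^{\alpha t_*},\qquad
 \lambda(s)\le\lambda(t_*)e^{-\alpha(t_*-s)}\quad(0\le s\le t_*).
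\end{equation}
Choose $\eta=\epsilon^2/\lambda(t_*)^2$. Then $y(s)\le C\epsilon^2e^{-2\alpha(t_*-s)}$ on $[0,t_*]$. We also have $\lambda(t)\le Ce^{5\gamma t/4}$, and $5\gamma/4<2\alpha$. At $t=t_*$, the two subtracted terms in Eq.~(\ref{lower}) are therefore at most $C\epsilon^4$, with $C$ independent of $t_*$ and $j$.

We fix $\epsilon>0$ with $C\epsilon^4\le\epsilon^2/4$. For each $t_*$ we take $j$ so large that $\eta\Lambda_j(t_*,t_*)\ge3\epsilon^2/4$. The functions $s\mapsto D_j(t_*+s,t_*)$ are then at least $\epsilon^2/2$ at $s=0$. By Eq.~(\ref{upper}), they are bounded in modulus by $\epsilon^2e^{\alpha s}$ on $[-t_*,0]$. Because $0\preceq D_j\preceq\chi$, they satisfy Eq.~(\ref{CMdef}) on $[-t_*,\infty)$ with $M=1$, and so they are uniformly bounded and equicontinuous. A subsequential limit as $t_*\to\infty$ is a function $u$ with
\begin{equation}
 u\in\cH,\qquad u(0)\ne0,\qquad |u(t)|\le Ce^{\alpha t}\quad\mbox{for all }t. \label{u}
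\end{equation}

\subsection{Fluctuations localized in time}

The function $u$ decays in the past, and its reflection decays in the future. We combine the two by comparing four trajectories of the spin. The construction is modeled on the quadrilaterals of stable and unstable paths used by Brin for group extensions of hyperbolic systems.\cite{Brin}

Let $k_-$ be a finite linear combination of translates of $u(t)$, and $k_+$ one of translates of $u(-t)$. For $l,m\in\{0,1\}$, let $R_{lm}$ solve Eq.~(\ref{eom}) with $h$ replaced by $h+lk_-+mk_+$, and put $n_{lm}=R_{lm}e_z$. The derivative of $R_{1m}R_{0m}^{-1}$ has norm $|k_-|$, and that of $R_{l1}R_{l0}^{-1}$ has norm $|k_+|$. Hence the limits
\begin{equation}
 U^-_m=\lim_{t\to-\infty}R_{1m}R_{0m}^{-1},\qquad
 U^+_l=\lim_{t\to+\infty}R_{l1}R_{l0}^{-1}
\end{equation}
exist and are approached with errors at most $Ce^{-\alpha|t|}$, where $C$ is not random.

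Every rotation of three-dimensional space has an axis. We can therefore choose, measurably, a unit vector $v$ with $U_1^-U_0^+v=U_1^+U_0^-v$. Define
\begin{equation}
 v_{00}=v,\quad v_{10}=-U_0^-v,\quad v_{01}=-U_0^+v,\quad v_{11}=U_1^-U_0^+v,
 \qquad X(t)=\sum_{l,m}v_{lm}\cdot n_{lm}(t).
\end{equation}
Then $v_{1m}=-U_m^-v_{0m}$ and $v_{l1}=-U_l^+v_{l0}$. The four terms cancel in pairs at each end of the time axis, so that
\begin{equation}
 |X(t)|\le Ce^{-\alpha|t|}. \label{X}
\end{equation}

We must make sure that $X$ is not identically zero. It suffices that the twelve components of the $n_{lm}$ be linearly independent functions on $[0,2]$. This is an open condition on $(b,k_-,k_+)$ in the norm of $L^2[0,2]$, and we first check it in an example.

Take $b_\perp=ae_x$ with a constant $a\neq0$, $k_-=1$, $k_+=2$, and let $h$ equal 1 on $[0,1]$ and 2 on $[1,2]$. On each of these two intervals the four total fields $b_{lm}$ are constant and have distinct lengths. The vector $n_{lm}$ moves with angular frequency $|b_{lm}|$ on a circle of nonzero radius about the fixed axis $R_{lm}b_{lm}$. A relation $\sum v'_{lm}\cdot n_{lm}=0$ therefore forces each $v'_{lm}$ to be parallel to the corresponding axis on both intervals. That axis changes direction at $t=1$, so $v'_{lm}=0$.

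The example can be approximated by admissible data. By property (U), no nonzero $\varphi\in L^2[0,2]$ is orthogonal to all translates of $u$. Their span is thus dense in $L^2[0,2]$, as is its reflected counterpart, and we can fix $k_\pm$ close to the values in the example. By Eq.~(\ref{CMdef}) it also follows that $\int\varphi h\,dt$ has positive variance for every $\varphi\ne0$. The law of $h$ therefore has full support in $L^2[0,2]$.

The support of the independent field $b_\perp$ contains a constant $ae_x\neq0$. For $\Gamma>0$ we take $a=2\Gamma$. For $\Gamma=0$ we have $J_x>0$, and the preceding argument with $x$ and $z$ exchanged shows that $h_x$ has full support. Consequently $X\not\equiv0$ with positive probability.

Choose $t_1$ with $\av{|X(t_1)|}>0$ and put $g(t)=\av{X(t)\,{\rm sgn}\,X(t_1)}$. Equations (\ref{CM}) and (\ref{same}) give
\begin{equation}
 \Big|\sum_ic_ig(s_i)\Big|\le\sum_{l,m}\av{\Big|\sum_ic_in_{lm}(s_i)\Big|}
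 \le C\Big(\sum_{i,j}c_ic_j\chi(s_i-s_j)\Big)^{1/2}.
\end{equation}
Thus $g\in\cH$, and $g(t_1)>0$. Using Eq.~(\ref{X}) and normalizing, we have found a function with
\begin{equation}
 \|g\|_\cH=1,\qquad |g(t)|\le Ce^{-\alpha|t|}. \label{g}
\end{equation}

\section{Correlations at long times}
\label{asym}

We divide time into blocks and place a few translates of $g$ in each. Averaging over their amplitudes will reduce $\av{R}$ by a fixed factor per block.

\subsection{Average over one block}
\label{block}

Let $\cB_B$ be the set of background fields $f:\mathbb R\to\mathbb R^3$ with
\begin{equation}
 \Big(\int|f|^2e^{-|t|}dt\Big)^{1/2}\le B,\qquad
 \Big|\int_0^{t_0}f_x\,dt\Big|\ge\frac1B . \label{B}
\end{equation}
It is compact and metrizable in the weak topology of the weighted $L^2$ space. Let $R_f$ solve Eq.~(\ref{eom}) with $b=f$, and put $n_f=R_fe_z$. The functions $R_f$ are equicontinuous on bounded intervals. Passing to the limit in the integral equation shows that they depend continuously on $f$, locally uniformly in time.

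For $k$ in the span of the translates of $g$, define
\begin{equation}
 \dot W_k=k\,W_k\,n_f^\times,\qquad W_k(-\infty)=1,\qquad S_f(k)=W_k(+\infty).
\end{equation}
Then $W_kR_f$ solves the equation of motion in the field $f+ke_z$. Since $k$ is integrable, $S_f(k)$ is continuous in $f$.

We claim that for each $f\in\cB_B$ the rotations $S_f(k)$ have no common eigenvector in $\mathbb C^3$. Suppose they have one. Its real and imaginary parts span an invariant line or plane, so there is an invariant real line. By continuity from $S_f(0)=1$, a unit vector $e$ on this line is fixed by every $S_f(k)$. Differentiating $S_f(k)e=e$ in the direction $g(\cdot-x)$ gives
\begin{equation}
 \int g(t-x)\,\big(W_k(t)n_f(t)\big)\times e\;dt=0\qquad\mbox{for all }x\mbox{ and }k .
\end{equation}
Subtract the same identity for $k=0$. The bounded function $(W_kn_f-n_f)\times e$ tends to zero at $-\infty$, so it vanishes by property (U).

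The unit vector $W_k(t)n_f(t)$ is thus either $n_f(t)$ or its mirror image in the plane normal to $e$. Continuity in $k$ selects $W_kn_f=n_f$. Differentiating in time gives $W_k\dot n_f=\dot n_f$ almost everywhere. Hence $W_k=1$ almost everywhere on the set where $f_\perp\ne0$, which has positive measure by Eq.~(\ref{B}). On that set $\dot W_k=0$, and so $k=0$, almost everywhere. This fails for a suitable translate of $g$, and the claim follows.

By compactness of the unit sphere of $\mathbb C^3$, finitely many $k$ suffice to exclude a common eigenvector for a given $f$. They also do so in a neighborhood of $f$. By compactness of $\cB_B$, there are translates $g_1,\dots,g_p$ whose span suffices for all $f\in\cB_B$. Put $k_\xi=\sum_l\xi_lg_l$, and let $\av{\cdots}_0$ be the average over independent centered Gaussian amplitudes $\xi_l$ of variance $1/p$. Then
\begin{equation}
 \sup_{f\in\cB_B}\ \sup_{\zeta\in\mathbb R^p}
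 \big\|\av{S_f(k_\xi)e^{i\zeta\cdot\xi}}_0\big\|<1 . \label{Scontr}
\end{equation}
To see this, suppose that the norm equals one for some $f$ and $\zeta$. Then for some unit vector $z$ the unit vectors $S_f(k_\xi)e^{i\zeta\cdot\xi}z$ have an average of length one. They must all equal their value $z$ at $\xi=0$, which makes $z$ a common eigenvector. The norm is therefore less than one at every point, and it is continuous in $(f,\zeta)$. It tends to zero uniformly in $f$ as $|\zeta|\to\infty$, by the Riemann-Lebesgue lemma on a compact subset of $L^1(\mathbb R^p)$. This proves Eq.~(\ref{Scontr}).

The propagator across $[-L/2,L/2]$ in the field $f+ke_z$ is
\begin{equation}
 U_f(k)=R_f(-L/2)^{-1}\,W_k(-L/2)^{-1}W_k(L/2)\,R_f(L/2).
\end{equation}
The product of the two middle factors differs from $S_f(k)$ by at most $\int_{|t|>L/2}|k|dt$. Thus there are $\theta\in[1/2,1)$ and $L_0\ge2$, depending on $B$, such that
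\begin{equation}
 \big\|\av{U_f(k_\xi)e^{i\zeta\cdot\xi}}_0\big\|\le\theta
 \qquad(L\ge L_0,\ f\in\cB_B,\ \zeta\in\mathbb R^p). \label{contr}
\end{equation}

\subsection{Average over many blocks}

Divide $[0,t]$ into $m=\lfloor t/L\rfloor\ge1$ blocks of length $L$ and a remainder. Shifting $g_1,\dots,g_p$ by the center of each block gives $mp$ functions $g(\cdot-x_j)$. They need not be orthogonal in $\cH$, so we cannot take their amplitudes to be independent. We show that the cost of this dependence is small when $L$ is large.

Write $g(t)=\int e^{i\omega t}\psi\,d\rho$. Since $g$ is integrable, the measure $\psi\,d\rho$ is absolutely continuous. Hence $|\psi|^2d\rho=q(\omega)d\omega$ with an even probability density $q$, and the Gram matrix of the translates is
\begin{equation}
 P_{jj'}=\int e^{i\omega(x_j-x_{j'})}q(\omega)d\omega . \label{gram}
\end{equation}
Let $q_0$ be the convolution of $q$ with a Fej\'er kernel. It is an even probability density whose Fourier transform has compact support, and $\delta_1=\int|q-q_0|d\omega$ can be made as small as we wish.

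With $q_0$ in place of $q$, the matrix (\ref{gram}) is block diagonal for large $L$. Its blocks are positive semidefinite with trace $p$, so its norm is at most $p$. Let $Q$ be the real positive semidefinite matrix obtained with $|q-q_0|$ in place of $q$. Then
\begin{equation}
 P\preceq p+Q,\qquad \Tr Q=mp\,\delta_1 . \label{PQ}
\end{equation}

Let $\xi\in\mathbb R^{mp}$ be centered Gaussian with covariance $(p+Q)^{-1}$, and put $k=\sum_j\xi_jg(\cdot-x_j)$. Denote the map $\xi\mapsto k\in\cH$ by $Y$. Since $Y^*Y=P$, Eq.~(\ref{PQ}) gives $\|Y(p+Q)^{-1}Y^*\|\le1$. This says that the covariance of $k$ is $\preceq\chi$. We may therefore realize the effective field as
\begin{equation}
 b=f+ke_z , \label{split}
\end{equation}
where $f$ is Gaussian and independent of $\xi$. The components of $f$ are independent, $f_\perp=b_\perp$, and $f_z$ is centered with covariance $\preceq\chi$.

We fix $f$ and average over $\xi$. A Hubbard-Stratonovich transformation with a centered Gaussian vector $\zeta$ of covariance $Q$ gives
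\begin{equation}
 \av{R(t)}_\xi=\frac1Z\av{\av{R(t)e^{i\zeta\cdot\xi}}_0}_\zeta,\qquad
 Z=\av{e^{-\xi\cdot Q\xi/2}}_0\ge e^{-m\delta_1/2}. \label{HS}
\end{equation}
Here all $mp$ amplitudes are independent with variance $1/p$ in $\av{\cdots}_0$, and the bound on $Z$ is Jensen's inequality.

Call a block good if the restriction of $f$ to it, recentered at the origin and extended by zero, belongs to $\cB_B$. Let $m_g$ be the number of good blocks. Split each $g(\cdot-x_j)$ into the part inside its own block and a tail. Each tail has $L^1$ norm at most $\delta_2$, where $\delta_2\to0$ as $L\to\infty$.

We expand $R(t)$ in a Dyson series in the tails. A term of order $\ell$ contains $\ell$ insertions of $e_z^\times$ and a factor $\xi_{j_1}\cdots\xi_{j_\ell}$. At fixed insertion times and indices, its average with weight $e^{i\zeta\cdot\xi}$ is an ordered product of averages over single blocks. At most $2\ell$ blocks contain an insertion or carry one of these amplitudes. Every other good block contributes at most $\theta$, by Eq.~(\ref{contr}). The norm of the average is thus at most $\theta^{m_g-2\ell}\av{|\xi_{j_1}\cdots\xi_{j_\ell}|}_0$. Integrating the tails over ordered times and summing, we find, uniformly in $\zeta$,
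\begin{equation}
 \big\|\av{R(t)e^{i\zeta\cdot\xi}}_0\big\|
 \le\theta^{m_g}\av{\exp\Big(\theta^{-2}\delta_2\sum_j|\xi_j|\Big)}_0
 \le\theta^{m_g}\av{e^{4\delta_2|\xi_1|}}_0^{mp}.
\end{equation}

The numbers $p$ and $\theta$ do not depend on $\delta_1$ or $L$. We choose first $\delta_1$ and then $L$, independently of $t$, so that $e^{\delta_1/2}\av{e^{4\delta_2|\xi_1|}}_0^p\le\theta^{-1/4}$. Equation (\ref{HS}) then yields
\begin{equation}
 \|\av{R(t)}_\xi\|\le\theta^{m/4}\qquad\mbox{whenever }m_g\ge m/2 . \label{good}
\end{equation}

\subsection{Asymptotic behavior}

It remains to estimate the probability that $m_g<m/2$. Fix $0<\varepsilon\le1/4$. The mean square of $f$ at each time is at most $\av{|b(0)|^2}$, and $f_x=b_x$. By Markov's inequality and the choice of $t_0$, we can take $B$ so large that each block belongs to $\cB_{B/2}$ with probability at least $1-\varepsilon$. This choice does not depend on $L$, on $t$, or on the decomposition (\ref{split}), so it can be made before those in the last two subsections.

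Take a Lipschitz function of the two quantities in Eq.~(\ref{B}), with values in $[0,1]$, that vanishes on $\cB_{B/2}$ and equals one outside $\cB_B$. Let $F$ be its sum over the blocks. Then $m-m_g\le F$ and $\av F\le\varepsilon m$. As a function of $f\in L^2[0,t]$, it has Lipschitz constant at most $C\sqrt m$.

By Eq.~(\ref{sc}), the covariance operator of $f$ on $L^2[0,t]$ has norm at most $CA(t)$, where
\begin{equation}
 A(t)=\int_0^t\|G(s)\|ds .
\end{equation}
The Gaussian concentration inequality \cite{Ledoux} states that ${\rm Prob}(F-\av F\ge x)\le\exp[-x^2/(2\sigma^2M^2)]$ when $F$ has Lipschitz constant $M$ and the covariance has norm $\sigma^2$. With $x=m/4$ it gives ${\rm Prob}(F\ge m/2)\le e^{-cm/A(t)}$. Markov's inequality bounds the same probability by $2\varepsilon$. Combining these bounds with Eq.~(\ref{good}) and $\|R\|=1$, we obtain
\begin{equation}
 \|G(t)\|\le e^{-ct}+\min\big\{2\varepsilon,\ e^{-ct/A(t)}\big\}\qquad(t\ge L), \label{boot}
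\end{equation}
where $c$ and $L$ depend on $\varepsilon$.

Since $\varepsilon$ is arbitrary, Eq.~(\ref{boot}) first shows that $G(t)\to0$, and hence $A(t)/t\to0$. Now fix $\varepsilon=1/4$. Because $e^{-c/x}\le x/2$ for small $x>0$, we have for large $t$
\begin{equation}
 \dot A\le e^{-ct}+\frac{A}{2t}.
\end{equation}
Integration gives $A(t)\le C\sqrt t$. Inserting this in Eq.~(\ref{boot}) gives $\|G(t)\|\le Ce^{-c\sqrt t}$, so $A$ is bounded. A last use of Eq.~(\ref{boot}) gives $\|G(t)\|\le Ce^{-\kappa t}$ for $t\ge0$. As $G(-t)=G(t)^{\rm T}$, the proof of Eq.~(\ref{main}) is complete.

\subsection{Comparison with previous results}

By Eq.~(\ref{main}), the spectral function $\chi(\omega)=\int\chi(t)e^{i\omega t}dt$ is analytic in the strip $|{\rm Im}\,\omega|<\kappa$. It has no cusp, no band edge and no gap. The spectrum that corresponds to Eq.~(\ref{TTlaw}) is a sum of two peaks $e^{-|\omega\mp2\Gamma|/\bar J}$, and the $t^{-2}$ tail comes from their cusps. Both the cusps and the tail are therefore absent in the thermodynamic limit, for every $\Gamma>0$.

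The tail is not recovered by taking the large-field limit first. The first-order degenerate perturbation theory used in Ref.~\onlinecite{TT} keeps the part of the interaction that commutes with $\sum_i\sigma_i^x$, namely $-\frac12\sum_{i<j}J^z_{ij}(\sigma^y_i\sigma^y_j+\sigma^z_i\sigma^z_j)$. In this approximation $\chi(t)$ is $\cos2\Gamma t$ times the correlation of a random XY model at zero field. After a relabeling of the axes, that model satisfies our hypothesis, so the envelope also decays exponentially.

The fit of Ref.~\onlinecite{TT} does describe the width of the peaks well. For the SK model, in the original units, Eqs.~(\ref{eom}) and (\ref{sc}) give the exact moments of the normalized spectrum,
\begin{equation}
 \overline{\omega^2}=\av{|\dot n|^2}=4\Gamma^2,\qquad
 \overline{\omega^4}=\av{|\ddot n|^2}=16\Gamma^2(\Gamma^2+J^2).
\end{equation}
The variance of $\omega^2$ is thus $16\Gamma^2J^2$, while Eq.~(\ref{TTlaw}) gives $32\Gamma^2\bar J^2$ to leading order at large $\Gamma$. The two agree for $\bar J=J/\sqrt2\approx0.71J$, which is close to the fitted value $0.76J$.

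\section{Conclusions}
\label{conc}

We have proved the exponential bound (\ref{main}) for all local spin correlations of the transverse SK model at infinite temperature. It holds at every nonzero field and replaces the $t^{-2}$ law (\ref{TTlaw}). It holds equally for the random XY and Heisenberg models, and for the associated equations (\ref{sc}) of dynamical mean-field theory.

The essential input is Eq.~(\ref{same}), which says that the spin and its effective field have the same covariance. Because of this, a growing perturbation of the spin is itself an allowed fluctuation of the field. Such fluctuations can be localized in time, and they erase the memory of the spin at a finite rate. For these models this gives a precise form to the link between chaos and exponential relaxation proposed in Ref.~\onlinecite{Fine}.

Several questions are left open. The compactness arguments give no numerical value of $\kappa$, and we have not proved a matching lower bound on $|\chi(t)|$. At finite temperature the effective bath also reacts back on the spin, and the present proof does not treat that case. In particular, it says nothing about the $t^{-3/2}$ law at $T=0$.

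\end{document}
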